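\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{On adjoint Euler characteristics of nef divisors of a general matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a numerical Kawamata--Viehweg inequality, twisted by the hyperplane class, for complete intersections of combinatorially nef divisors on any loopless matroid, and we determine exactly when it is strict. The case of the empty intersection is Cheng's weak Kawamata--Viehweg conjecture, which therefore holds in every rank. The proof combines a recursive Riemann--Roch formula, derived from the matroid tangent class, with a criterion for the effectivity of adjoint divisors in terms of partitions into flats. We also prove Cheng's untwisted conjecture for three families of divisors in every rank.
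\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a loopless matroid of rank $r=d+1$ on a finite set $E$. Its Chow ring $A^*(M)$ and its $K$-ring $K(M)$ behave like those of a smooth projective variety of dimension $d$, and for realizable $M$ they are the corresponding rings of a wonderful compactification. The Chow ring is generated by divisors $x_F$ indexed by flats, and it contains a hyperplane class $\alpha$. Adiprasito, Huh, and Katz \cite{AHK} developed its Hodge theory. Larson, Li, Payne, and Proudfoot \cite{LLPP} equipped $K(M)$ with an Euler characteristic $\chi$ and an exceptional isomorphism $\zeta_M\colon K(M)\to A^*(M)$. For a divisor $\ell$ we abbreviate $\chi([\OO(\ell)])$ to $\chi(\ell)$.

Cheng \cite{Che25} constructed a tangent class $T_M$ whose Todd class computes $\chi$, and hence a canonical divisor $K_M=-c_1(T_M)$. He then proposed two numerical forms of Kawamata--Viehweg vanishing \cite[Conjectures 5.16 and 5.19]{Che25}:
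\begin{align}
(-1)^d\chi(-\ell)&\ge 0 &&\text{for every combinatorially big and nef divisor }\ell, \tag{KV}\label{KV}\\
(-1)^d\deg \zeta_M([\OO(-\ell)])&\ge 0 &&\text{for every combinatorially nef divisor }\ell. \tag{wKV}\label{wKV}
\end{align}
The left sides equal $\chi(K_M+\ell)$ and $\chi(K_M+\alpha+\ell)$, respectively.

Cheng proved \eqref{wKV} in rank $3$, and for sums of the classes $\alpha_S$ and $\beta_S$ \cite[Theorems 1.2(4) and 1.3(4)]{Che25}. He later proved \eqref{KV} in rank $3$ \cite{Che26}. In higher rank, both statements hold for sums of the $\alpha_S$ by Eur and Larson \cite{EL}, and for restrictions of nef line bundles on the permutahedral variety by Eur, Fink, and Larson \cite[Theorem B]{EFL}; see Wang \cite{Wang} for a topological approach. Such restrictions do not exhaust the nef divisors, even for $U_{3,4}$ \cite[Theorem 5.1]{Che25}. In this paper we treat all nef divisors in all ranks, and we pass from one divisor to complete intersections.

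\medskip

One definition is needed to state the results. Write $\ell=b(E)\alpha-\sum_F b(F)x_F$. For a partition $\Pi$ of $E$ into nonempty flats, put
\[
\lambda(\Pi)=b(E)-\sum_{H\in\Pi}b(H),\qquad \delta(\Pi)=(r-1)-\sum_{H\in\Pi}(\rk H-1).
\]
The number $\lambda(\Pi)$ does not depend on the expression chosen for $\ell$. We call $\ell$ \emph{partition-connected} if $\lambda(\Pi)\ge\delta(\Pi)$ for every $\Pi$. A divisor is \emph{effective} if it is a nonnegative real combination of the $x_F$.

\begin{theorem}[Positivity for nef complete intersections]\label{thm:main}
Let $\ell_0,\ell_1,\dots,\ell_s\in A^1(M)$ be combinatorially nef, where $s\ge0$, and let $\ell$ be their sum. Set
\[
\Phi_M(\ell_0;\ell_1,\dots,\ell_s)=\sum_{I\subseteq\{1,\dots,s\}}(-1)^{s-|I|}\,\chi\Big(K_M+\alpha+\ell_0+\sum_{i\in I}\ell_i\Big).
\]
\begin{enumerate}
\item \emph{Positivity.} We have $\Phi_M(\ell_0;\ell_1,\dots,\ell_s)\ge0$.
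\item \emph{Nonvanishing.} The inequality is strict if and only if $\ell_1\cdots\ell_s\neq0$ and $\ell$ is partition-connected. The latter condition is equivalent to the effectivity of $K_M+\alpha+\ell$ (Corollary~\ref{cor:effective}).
\item \emph{The weak conjecture.} In particular, \eqref{wKV} holds for every loopless matroid, and equality holds in it exactly when $\ell$ is not partition-connected.
\end{enumerate}
\end{theorem}

If $M$ is realizable and $Z$ is a complete intersection of divisors in the classes $\ell_1,\dots,\ell_s$, then $\Phi_M$ is $\chi(Z,\omega_Z(\alpha+\ell_0))$. The theorem requires neither a realization nor the existence of $Z$. It also determines the sign and the support of each graded piece of $\zeta_M([\OO(-\ell)])$ as a Minkowski weight (Corollary~\ref{cor:consequences}).

We do not prove \eqref{KV} in general. The following cases hold in every rank.

\begin{theorem}[The untwisted conjecture]\label{thm:untwisted}
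Let $\ell\in A^1(M)$ be combinatorially big and nef.
\begin{enumerate}
\item \emph{A hyperplane summand.} If $\ell-\alpha$ is nef, then \eqref{KV} holds.
\item \emph{Large adjoint divisor.} If $K_M+\ell-(r-3)\alpha$ is effective, then \eqref{KV} holds. This applies whenever $\ell-(2r-3)\alpha$ is effective.
\item \emph{Small adjoint divisor.} If some partition $\Pi$ of $E$ into flats has $\delta(\Pi)>0$ and $\lambda(\Pi)\le\delta(\Pi)$, then $\chi(-\ell)=0$.
\end{enumerate}
\end{theorem}

Both theorems rest on the following consequence of Cheng's Hirzebruch--Riemann--Roch theorem. Put $q_M(\ell)=\chi(K_M+\alpha+\ell)$, and let $\ell_F$ and $\ell^F$ be the divisors induced by $\ell$ on the contraction $M_F$ and the restriction $M^F$.

\begin{theorem}[Recursive Riemann--Roch formula]\label{thm:recursion}
Let $\ell\in A^1(M)$ be any divisor. If $K_M+2\alpha+\ell=\sum_F c_Fx_F$ with $c_F\in\mathbb R$, then
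\[
d\cdot q_M(\ell)=\sum_F c_F\;q_{M_F}(\ell_F)\;q_{M^F}(\ell^F).
\]
\end{theorem}

This gives an induction on the rank, provided that the signs of the $c_F$ can be controlled. For that we adapt the Dilworth truncation of a submodular function (see \cite{Lov}) and its parametric form, Narayanan's principal lattice of partitions \cite{Nar}. The classical uncrossing argument does not apply directly, because the join of two flats may be larger than their union; Lemma~\ref{lem:separated} takes its place. The term ``partition-connected'' is borrowed from hypergraphs \cite{FKK}, which correspond to sums of the $\alpha_S$ on a Boolean matroid.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:recursion} proves Theorem~\ref{thm:recursion}. Section~\ref{sec:effective}, which uses no $K$-theory, proves the effectivity criterion. Theorems~\ref{thm:main} and~\ref{thm:untwisted} are proved in Sections~\ref{sec:positivity} and~\ref{sec:untwisted}.

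\section{Preliminaries}\label{sec:prelim}

In this section we describe divisors by functions on the lattice of flats, and we recall the two formulas for $\chi$. Matroids are loopless and of positive rank, and divisors are integral. A \emph{proper flat} is a flat other than $\varnothing$ and $E$, and the variables $x_F$ are indexed by proper flats. A \emph{partition} of a flat is always a partition into nonempty flats. For a nonempty flat $F$ we write $\rho(F)=\rk F-1$. The degree of an inhomogeneous class is the degree of its component in $A^d(M)$.

\subsection{Divisors and minors}

The ring $A^*(M)$ is generated by the $x_F$, subject to $x_Fx_G=0$ for incomparable $F,G$ and to the requirement that $\alpha=\sum_{F\ni i}x_F$ be independent of $i\in E$. Put $\beta=\sum_Fx_F-\alpha$. For an integer-valued function $f$ on flats with $f(\varnothing)=0$, set
\[
D(f)=f(E)\,\alpha-\sum_Ff(F)\,x_F .
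\]
For $w\in\mathbb R^E$ write $w(S)=\sum_{i\in S}w_i$. The linear relations among the $x_F$ are $\sum_F w(F)x_F=0$ with $w(E)=0$. Hence the expressions of $D(f)$ as a real combination of the $x_F$ are exactly
\begin{equation}\label{eq:expressions}
D(f)=\sum_F\big(w(F)-f(F)\big)x_F,\qquad w\in\mathbb R^E,\quad w(E)=f(E).
\end{equation}
Every divisor is $D(b)$ for a unique integer-valued $b$ vanishing on the flats of rank at most one. We call this $b$ \emph{normalized}. For nonempty $S\subseteq E$, let $\alpha_S=D(f)$, where $f$ is the indicator function of the flats containing $S$. By M\"obius inversion, the $\alpha_F$ for nonempty flats $F$ generate the group $A^1(M)$.

For a proper flat $F$ there is a ring homomorphism $\varphi^F\colon A^*(M)\to A^*(M_F)\otimes A^*(M^F)$ with the following properties \cite[Section 2.6]{BHM}. It sends $x_G$ to $x_{G\setminus F}\otimes1$ if $G\supsetneq F$, to $1\otimes x_G$ if $G\subsetneq F$, and to $0$ if $G$ is incomparable with $F$. Moreover $\varphi^F(\alpha)=\alpha\otimes1$, $\varphi^F(x_F)=-\beta\otimes1-1\otimes\alpha$, and
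\begin{equation}\label{eq:gysin}
\deg_M(x_F\,\xi)=(\deg_{M_F}\otimes\deg_{M^F})\big(\varphi^F(\xi)\big).
\end{equation}
It follows that for $\ell=D(f)$,
\begin{equation}\label{eq:restrict}
\varphi^F(\ell)=\ell_F\otimes1+1\otimes\ell^F,\qquad \ell_F=D(f_F),\quad \ell^F=D(f^F),
\end{equation}
where $f_F(G\setminus F)=f(G)-f(F)$ for $G\supseteq F$, and $f^F(G)=f(G)$ for $G\subseteq F$.

For $r\ge2$, the truncation $\Tr M$ has as flats those of $M$ whose rank is not $r-1$. Setting $x_F=0$ for $\rk F=r-1$ gives a restriction homomorphism $A^*(M)\to A^*(\Tr M)$. It sends $D(f)$ to $D(f)$, preserves effectivity, and satisfies
\begin{equation}\label{eq:truncation}
\deg_M(\alpha\,\xi)=\deg_{\Tr M}(\xi);
\end{equation}
see \cite[Theorem 3.2.3]{BES}. We use the same symbol for a class and its restriction.

\subsection{Nef divisors}

A divisor is \emph{combinatorially nef}, or simply \emph{nef}, if for each flag of proper flats (possibly empty) it has an expression $\sum c_Fx_F$ with $c_F=0$ on the flag and $c_F\ge0$ for every $F$ that can be added to the flag \cite[Definition 5.2]{Che25}. It makes no difference whether the $c_F$ are rational or real. Nef divisors are effective, and the $\alpha_S$ are nef. A nef divisor $\ell$ is \emph{big} if $\deg\ell^d>0$.

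\begin{lemma}\label{lem:nef}
The divisor $D(f)$ is nef if and only if, for all flats $X\subsetneq Z$, there is $w\in\mathbb R^{Z\setminus X}$ such that
\begin{equation}\label{eq:nef}
w(G\setminus X)\ge f(G)-f(X)\quad\text{for all flats }X\subseteq G\subseteq Z,\qquad\text{with equality for }G=Z.
\end{equation}
Consequently, if $\ell$ is nef, so are $\ell_F$, $\ell^F$, and the restriction of $\ell$ to $\Tr M$.
\end{lemma}

\begin{proof}
If $D(f)$ is nef, apply the definition to the flag $\{X,Z\}\setminus\{\varnothing,E\}$ and use \eqref{eq:expressions}. Conversely, given a flag, add $\varnothing$ and $E$ to it and concatenate the vectors $w$ of consecutive pairs. Then \eqref{eq:expressions} is an expression of the required kind. Finally, condition \eqref{eq:nef} is inherited by the three matroids in question.
\end{proof}

\subsection{K-theory and the tangent class}

The exceptional isomorphism $\zeta_M$ is the ring isomorphism with $\zeta_M([\OO(-\alpha_S)])=1-\alpha_S$, and by \cite{LLPP},
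\begin{equation}\label{eq:HRR1}
\chi(\xi)=\deg\big(\zeta_M(\xi)(1+\alpha+\alpha^2+\cdots)\big).
\end{equation}
The Chern character $K(M)_{\mathbb Q}\to A^*(M)_{\mathbb Q}$ is also an isomorphism. By \cite[Theorem 3.4 and Corollary 3.20]{Che25},
\begin{equation}\label{eq:HRR2}
\chi(\xi)=\deg\big(\ch(\xi)\td(T_M)\big),\qquad \td(T_M)=\prod_F \mathrm T(x_F)\prod_{k=1}^r\mathrm T(z_k),
\end{equation}
where $\mathrm T(x)=x/(1-e^{-x})$ and $z_k=\alpha-\sum_{\rk F\ge k}x_F$. The degree-one part of $\td(T_M)$ is $-K_M/2$, where
\[
K_M=-r\alpha+\sum_F\rho(F)\,x_F .
\]
Note that $K_M+\alpha$ restricts to $K_{\Tr M}$. Serre duality states that $\chi(\ell)=(-1)^d\chi(K_M-\ell)$; see \cite{LLPP} or \cite[Corollary 3.22]{Che25}.

\section{A recursive Riemann--Roch formula}\label{sec:recursion}

In this section we prove Theorem~\ref{thm:recursion} by comparing \eqref{eq:HRR1} with \eqref{eq:HRR2} on classes of curves. The two formulas were also compared, for a different purpose, in \cite[Corollary 6.7]{Che25}.

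\begin{definition}
For a divisor $\ell$, let $\tau_k(\ell)$ be $(-1)^k$ times the degree-$k$ part of $\zeta_M([\OO(-\ell)])$, and let $\tau(\ell)=\sum_k\tau_k(\ell)$.
\end{definition}

Thus $\tau(\ell+\ell')=\tau(\ell)\tau(\ell')$ and $\tau(\alpha_S)=1+\alpha_S$. In particular $\tau_0(\ell)=1$, $\tau_1(\ell)=\ell$, and $\tau$ commutes with restriction to $\Tr M$. By Serre duality and \eqref{eq:HRR1},
\begin{equation}\label{eq:q}
q_M(\ell)=(-1)^d\chi(-\ell-\alpha)=(-1)^d\deg\zeta_M([\OO(-\ell)])=\deg\tau(\ell).
\end{equation}

\begin{lemma}\label{lem:tau}
For every proper flat $F$ we have $\varphi^F(\tau(\ell))=\tau(\ell_F)\otimes\tau(\ell^F)$. Hence
\[
\deg(x_F\,\tau(\ell))=q_{M_F}(\ell_F)\,q_{M^F}(\ell^F).
\]
\end{lemma}

\begin{proof}
By multiplicativity we may take $\ell=\alpha_S$. By \eqref{eq:restrict}, $\varphi^F(\alpha_S)$ is $1\otimes\alpha_S$ if $S\subseteq F$, and is $\alpha_{S\setminus F}\otimes1$ otherwise. This proves the first formula, and the second follows from \eqref{eq:gysin}.
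\end{proof}

By Lemma~\ref{lem:tau}, Theorem~\ref{thm:recursion} is equivalent to the following identity.

\begin{proposition}\label{prop:recursion}
For every divisor $\ell$, we have $d\cdot\deg\tau(\ell)=\deg\big((K_M+2\alpha+\ell)\,\tau(\ell)\big)$.
\end{proposition}

\begin{proof}
We may assume $d\ge1$. If $\ell=\sum y_F\alpha_F$, then $\tau(\ell)=\prod(1+\alpha_F)^{y_F}$, so both sides are polynomials in the $y_F$. It is therefore enough to treat $\ell=u_1+\dots+u_m$, where each $u_i$ is some $\alpha_F$. Write $u_I=\prod_{i\in I}u_i$. Then $\tau_k(\ell)=\sum_{|I|=k}u_I$, and
\[
(K_M+2\alpha+\ell)\,\tau_{d-1}(\ell)-d\,\tau_d(\ell)=\sum_{|I|=d-1}\Big(K_M+2\alpha+\sum_{i\in I}u_i\Big)u_I .
\]
Fix $I$ with $|I|=d-1$, and let $\xi=\prod_{i\in I}(1-[\OO(-u_i)])$. Since $\zeta_M(\xi)=u_I$, formula \eqref{eq:HRR1} gives $\chi(\xi)=\deg(\alpha u_I)$. Since $\ch(\xi)=u_I(1-\frac12\sum_{i\in I}u_i)$, formula \eqref{eq:HRR2} gives
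\[
\chi(\xi)=-\tfrac12\deg\Big(\Big(K_M+\sum_{i\in I}u_i\Big)u_I\Big).
\]
So every summand above has degree zero.
\end{proof}

Section~\ref{sec:untwisted} also uses the following adjunction formula.

\begin{lemma}\label{lem:adjunction}
For a divisor $\ell$ and a proper flat $F$, we have $\chi_M(\ell)-\chi_M(\ell-x_F)=\chi_{M_F}(\ell_F)\,\chi_{M^F}(\ell^F)$.
\end{lemma}

\begin{proof}
By \eqref{eq:HRR2}, the left side is the degree of $x_F\,e^{\ell}\prod_{G\ne F}\mathrm T(x_G)\prod_k\mathrm T(z_k)$. By \eqref{eq:restrict}, $\varphi^F(z_k)$ is $1\otimes z_k$ for $k\le\rk F$, and is $z_{k-\rk F}\otimes1$ for $k>\rk F$. Hence $\varphi^F$ sends $\prod_{G\ne F}\mathrm T(x_G)\prod_k\mathrm T(z_k)$ to $\td(T_{M_F})\otimes\td(T_{M^F})$. Now apply \eqref{eq:gysin}.
\end{proof}

\section{Effectivity of adjoint divisors}\label{sec:effective}

Throughout this section, $\ell=D(b)$ is nef and $b$ is normalized. We first prove two packing inequalities for $b$. We then use them to decide when $K_M+\alpha+\ell$ is effective, and to study the divisors $\ell_F$ and $\ell^F$ when it is not.

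\subsection{Packing inequalities}

\begin{lemma}\label{lem:packing}
The function $b$ is nondecreasing. If $Y_1,\dots,Y_m$ are flats lying between flats $X\subseteq Z$, and $Y_i\cap Y_{i'}=X$ for $i\ne i'$, then
\[
b(Z)-b(X)\ge\sum_{i=1}^m\big(b(Y_i)-b(X)\big).
\]
\end{lemma}

\begin{proof}
Assume $X\neq Z$ and take $w$ as in \eqref{eq:nef}. The sets $X'\setminus X$, where $X'\subseteq Z$ is a flat covering $X$, partition $Z\setminus X$, and each $Y_i\setminus X$ is a union of some of them. So the inequality follows from \eqref{eq:nef} once all $w(X'\setminus X)$ are nonnegative.

We have $w(X'\setminus X)\ge b(X')-b(X)$. The right side is zero when $X=\varnothing$, which settles that case. Taking $X=\varnothing$ and $m=1$ shows that $b$ is nondecreasing, and this settles the general case.
\end{proof}

\begin{definition}
Nonempty flats $E_1,\dots,E_k$ are \emph{separated} if $\rho\big(\bigvee_{j\in J}E_j\big)>\sum_{j\in J}\rho(E_j)$ for every set $J$ of at least two indices.
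\end{definition}

\begin{lemma}\label{lem:separated}
Let $E_1,\dots,E_k$ be separated flats contained in a flat $Z$. For every flat $G\subseteq Z$,
\[
b(Z)-b(G)\ge\sum_{j=1}^k\big(b(E_j)-b(E_j\cap G)\big).
\]
\end{lemma}

\begin{proof}
We use induction on $\rk Z$. The flats $E_j\subseteq G$ contribute nothing, so we discard them. If $k=0$, the claim is monotonicity. If $k=1$, it is Lemma~\ref{lem:packing} for the flats $G$ and $E_1$, with $X=E_1\cap G$. Assume $k\ge2$.

Consider pairs consisting of a flat $X\subseteq G$ and a set partition $J_1,\dots,J_m$ of $\{1,\dots,k\}$, such that the flats $Y_i=X\vee\bigvee_{j\in J_i}E_j$ satisfy
\begin{equation}\label{eq:budget}
\rk X+\sum_{i=1}^m(\rk Y_i-\rk X-1)\le\sum_{j=1}^k\rho(E_j).
\end{equation}
One such pair is $X=\varnothing$ with the partition into singletons. Choose a pair with $\rk X-m$ as large as possible. We claim that any two of $G,Y_1,\dots,Y_m$ intersect in $X$.

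Suppose that $X'=Y_i\cap G$ is larger than $X$, and replace $X$ by $X'$. The flat $Y_i$ does not change, so neither does the sum of $\rk X$ and the $i$th summand of \eqref{eq:budget}. The other summands do not increase, by submodularity of the rank. This contradicts our choice. Suppose next that $Y_i\cap Y_{i'}$ is larger than $X$ for some $i\neq i'$. Submodularity gives
\begin{equation}\label{eq:merge}
\rk(Y_i\vee Y_{i'})-\rk X-1\le(\rk Y_i-\rk X-1)+(\rk Y_{i'}-\rk X-1),
\end{equation}
so we could merge $J_i$ with $J_{i'}$, again a contradiction. This proves the claim.

No $Y_i$ lies in $G$, so every summand in \eqref{eq:budget} is nonnegative. Hence $\rho(Y_i)\le\sum_j\rho(E_j)<\rho(Z)$, and the induction hypothesis applies to $X\subseteq Y_i$ and the flats $E_j$ with $j\in J_i$. Together with Lemma~\ref{lem:packing} for $G,Y_1,\dots,Y_m$, it gives
\[
b(Z)-b(G)\ge\sum_{i}\big(b(Y_i)-b(X)\big)\ge\sum_j\big(b(E_j)-b(E_j\cap X)\big).
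\]
Finally, $E_j\cap X=E_j\cap Y_i\cap G=E_j\cap G$ for $j\in J_i$.
\end{proof}

\subsection{Optimal partitions}

For $t\ge0$, define $g_t=tb-\rho$ on nonempty flats, and write $g=g_1$. Then
\begin{equation}\label{eq:adjoint}
K_M+\alpha+\ell=g(E)\,\alpha-\sum_Fg(F)\,x_F .
\end{equation}
For a partition $\Pi$ of a nonempty flat $G$, put
\[
g_t(\Pi)=\sum_{H\in\Pi}g_t(H),\qquad \lambda(\Pi)=b(G)-\sum_{H\in\Pi}b(H),\qquad \delta(\Pi)=\rho(G)-\sum_{H\in\Pi}\rho(H).
\]
We have $g_t(G)-g_t(\Pi)=t\lambda(\Pi)-\delta(\Pi)$, and $\lambda(\Pi)\ge0$ by Lemma~\ref{lem:packing}.

Let $h_t(G)$ be the maximum of $g_t(\Pi)$ over all partitions of $G$, and write $h=h_1$. A partition attaining the maximum is \emph{$t$-optimal}. Thus $\ell$ is partition-connected if and only if $h(E)=g(E)$. If $\Pi$ is a partition of $E$, we write $\Pi|_G$ for the partition of $G$ into its nonempty intersections with the blocks of $\Pi$.

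\begin{lemma}\label{lem:optimal}
Let $\Pi=\{E_1,\dots,E_k\}$ be a $t$-optimal partition of $E$ with the fewest blocks.
\begin{enumerate}
\item The flats $E_1,\dots,E_k$ are separated.
\item If a flat $G$ is not contained in a block, then $g_t(G)<g_t(\Pi|_G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be a flat not contained in a block. If $G$ meets $E_j$, then $\rho(G\vee E_j)-\rho(G)\le\rho(E_j)-\rho(G\cap E_j)$, and therefore $\delta(\Pi|_{G\vee E_j})\le\delta(\Pi|_G)$. By repeating this step we reach a flat $\overline G\supseteq G$ that is a union of at least two blocks and has $\delta(\Pi|_{\overline G})\le\delta(\Pi|_G)$. By the choice of $\Pi$, merging these blocks strictly lowers $g_t(\Pi)$. Thus
\begin{equation}\label{eq:saturation}
0\le t\lambda(\Pi|_{\overline G})<\delta(\Pi|_{\overline G})\le\delta(\Pi|_G).
\end{equation}
For $G=\bigvee_{j\in J}E_j$ with $|J|\ge2$, we obtain $0<\delta(\Pi|_G)\le\rho(G)-\sum_{j\in J}\rho(E_j)$, which is (1).

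We can now apply Lemma~\ref{lem:separated} to $Z=\overline G$ and the blocks inside it. This gives $\lambda(\Pi|_G)\le\lambda(\Pi|_{\overline G})$. Then \eqref{eq:saturation} yields $t\lambda(\Pi|_G)<\delta(\Pi|_G)$, which is (2).
\end{proof}

\begin{proposition}\label{prop:minmax}
There is $v\in\mathbb R^E$ such that $v(G)\ge g(G)$ for every nonempty flat $G$ and $v(E)=h(E)$.
\end{proposition}

\begin{proof}
The functions $t\mapsto h_t(G)$ are continuous and piecewise linear. They vanish at $t=0$, because $g_0\le0$ with equality on flats of rank one. Choose $0=t_0<\dots<t_N=1$ so that all of them are affine on each interval $[t_{i-1},t_i]$.

Fix $i$, let $t$ be the midpoint of this interval, and let $\Pi$ be as in Lemma~\ref{lem:optimal}. For each block $Z$ of $\Pi$, take a vector in $\mathbb R^Z$ satisfying \eqref{eq:nef} for $f=b$ and $X=\varnothing$. Their concatenation $w^{(i)}\in\mathbb R^E$ satisfies $w^{(i)}(H)\ge b(H)$ for every flat $H$ inside a block, with equality on the blocks.

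Let $\Sigma$ be a $t$-optimal partition of a nonempty flat $G$. Each $H\in\Sigma$ lies in a block of $\Pi$, since otherwise replacing $H$ by $\Pi|_H$ would improve $\Sigma$, by Lemma~\ref{lem:optimal}(2). The affine function $u\mapsto g_u(\Sigma)$ lies below $u\mapsto h_u(G)$ and touches it at the interior point $t$. So the slope of the latter on $[t_{i-1},t_i]$ is
\[
\sum_{H\in\Sigma}b(H)\le\sum_{H\in\Sigma}w^{(i)}(H)=w^{(i)}(G).
\]
For $G=E$ we may take $\Sigma=\Pi$, and then equality holds. Hence $v=\sum_i(t_i-t_{i-1})w^{(i)}$ satisfies $v(G)\ge h(G)\ge g(G)$ and $v(E)=h(E)$.
\end{proof}

\begin{corollary}\label{cor:effective}
A nef divisor $\ell$ is partition-connected if and only if $K_M+\alpha+\ell$ is effective.
\end{corollary}

\begin{proof}
By \eqref{eq:expressions} and \eqref{eq:adjoint}, effectivity means that some $v\in\mathbb R^E$ has $v\ge g$ on nonempty flats and $v(E)=g(E)$. Such a $v$ forces $g(\Pi)\le g(E)$ for every $\Pi$. The converse is Proposition~\ref{prop:minmax}.
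\end{proof}

\subsection{Restriction to a flat}

\begin{lemma}\label{lem:block}
Suppose that $\ell$ is not partition-connected, and let $\Pi$ be a $1$-optimal partition of $E$ with the fewest blocks. If $F$ is a proper flat such that $\ell_F$ and $\ell^F$ are both partition-connected, then $F\in\Pi$ and $h(E)=g(E)+1$.
\end{lemma}

\begin{proof}
Write $\Pi=\{E_1,\dots,E_k\}$. The hypothesis on $\ell^F$ gives $g(F)\ge g(\Pi|_F)$, so by Lemma~\ref{lem:optimal}(2) we may assume $F\subseteq E_1$. Let $\varepsilon=0$ if $F=E_1$, and $\varepsilon=1$ otherwise.

Start with the list of flats $F\vee E_j$ for $E_j\ne F$. As long as two entries intersect in more than $F$, replace them by their join. We end with flats $Y_1,\dots,Y_m$ such that the sets $Y_i\setminus F$ form a partition of the ground set of $M_F$. By \eqref{eq:merge} with $X=F$,
\[
\sum_i(\rk Y_i-\rk F-1)\le\sum_{E_j\neq F}\big(\rk(F\vee E_j)-\rk F-1\big)\le\sum_j\rho(E_j)-\rho(F)-\varepsilon .
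\]
Applying Lemma~\ref{lem:separated} to $F\subseteq Y_i$ and the blocks used to form $Y_i$, and summing over $i$, gives
\[
\sum_i\big(b(Y_i)-b(F)\big)\ge\sum_jb(E_j)-b(F).
\]
Since $\ell_F$ is partition-connected,
\[
b(E)-b(F)-\sum_i\big(b(Y_i)-b(F)\big)\ge(r-\rk F-1)-\sum_i(\rk Y_i-\rk F-1).
\]
The three inequalities combine to $\lambda(\Pi)\ge\delta(\Pi)-1+\varepsilon$. That is, $h(E)-g(E)\le1-\varepsilon$. The left side is a positive integer, so it equals $1$ and $\varepsilon=0$.
\end{proof}

\section{Positivity for nef complete intersections}\label{sec:positivity}

In this section we combine Sections~\ref{sec:recursion} and~\ref{sec:effective}. The recursion is used twice, first to prove vanishing and then to prove positivity.

\subsection{Vanishing}

\begin{proposition}\label{prop:vanishing}
If $\ell$ is nef and not partition-connected, then $q_M(\ell)=0$.
\end{proposition}

\begin{proof}
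We use induction on $r$. For $r=1$ every divisor is partition-connected, so let $r\ge2$. Call a proper flat $F$ \emph{active} if $q_{M_F}(\ell_F)\,q_{M^F}(\ell^F)\ne0$. If no flat is active, Theorem~\ref{thm:recursion} gives the result.

Otherwise, the induction hypothesis and Lemma~\ref{lem:block} show that $h(E)=g(E)+1$ and that every active flat is a block of the partition $\Pi$ of that lemma. Take $v$ as in Proposition~\ref{prop:minmax}. Since $v(E)=g(E)+1$, equations \eqref{eq:expressions} and \eqref{eq:adjoint} give
\[
K_M+2\alpha+\ell=\sum_F\big(v(F)-g(F)\big)x_F .
\]
Since $v\ge g$ and $v(E)=g(\Pi)$, we have $v(F)=g(F)$ for each block $F$. So the coefficient of each active flat is zero, and Theorem~\ref{thm:recursion} again gives $q_M(\ell)=0$.
\end{proof}

\subsection{Positivity and nonvanishing}

For nef divisors $\ell_0,\dots,\ell_s$, put
\[
\Theta=\Theta(\ell_0;\ell_1,\dots,\ell_s)=\tau(\ell_0)\prod_{i=1}^s\big(\tau(\ell_i)-1\big)=\sum_{I\subseteq\{1,\dots,s\}}(-1)^{s-|I|}\,\tau\Big(\ell_0+\sum_{i\in I}\ell_i\Big).
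\]
By \eqref{eq:q}, $\Phi_M(\ell_0;\ell_1,\dots,\ell_s)=\deg\Theta$. Let $\Theta^{(i)}$ be the same product without the factor $\tau(\ell_i)-1$, and let $\ell=\ell_0+\dots+\ell_s$. Apply Proposition~\ref{prop:recursion} to each term of the last sum, writing $\ell_0+\sum_{i\in I}\ell_i=\ell-\sum_{i\notin I}\ell_i$. The result is
\begin{equation}\label{eq:mixed}
d\cdot\deg\Theta=\deg\big((K_M+\alpha+\ell)\,\Theta\big)+\deg(\alpha\,\Theta)+\sum_{i=1}^s\deg\big(\ell_i\,\Theta^{(i)}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove (1) and (2) together by induction on $r$, for all $s$ and all nef divisors. If $r=1$, then $\Theta=1$ for $s=0$ and $\Theta=0$ for $s>0$, as required. Let $r\ge2$.

\medskip\noindent\textbf{Case 1: $\ell$ is not partition-connected.}
The $\ell_i$ are effective, so by Corollary~\ref{cor:effective} none of the divisors $\ell_0+\sum_{i\in I}\ell_i$ is partition-connected. Proposition~\ref{prop:vanishing} gives $\deg\Theta=0$.

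\medskip\noindent\textbf{Case 2: $\ell_1\cdots\ell_s=0$.}
The number $\Phi_M$ is the Euler characteristic of $[\OO(K_M+\alpha+\ell_0)]\prod_{i=1}^s([\OO(\ell_i)]-1)$. The Chern character of this class is a multiple of $\ell_1\cdots\ell_s$, so $\Phi_M=0$ by \eqref{eq:HRR2}.

\medskip\noindent\textbf{Case 3: $\ell$ is partition-connected and $\ell_1\cdots\ell_s\ne0$.}
For a proper flat $F$, Lemma~\ref{lem:tau} gives
\[
\varphi^F\big(\tau(\ell_i)-1\big)=\big(\tau((\ell_i)_F)-1\big)\otimes\tau(\ell_i^F)+1\otimes\big(\tau(\ell_i^F)-1\big).
\]
Multiplying out, $\varphi^F(\Theta)$ is a sum of terms $\Theta'\otimes\Theta''$, where $\Theta'$ and $\Theta''$ are classes of the same form built from nef divisors on $M_F$ and $M^F$. By \eqref{eq:gysin} and the induction hypothesis, $\deg(x_F\Theta)\ge0$. In the same way $\deg(x_F\Theta^{(i)})\ge0$.

The divisors $K_M+\alpha+\ell$, $\alpha$, and $\ell_i$ are all effective. So every term on the right of \eqref{eq:mixed} is nonnegative, and
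\begin{equation}\label{eq:lower}
d\cdot\deg_M\Theta\ge\deg_M(\alpha\Theta)=\deg_{\Tr M}\Theta\ge0 .
\end{equation}

It remains to see that $\deg_M\Theta\ne0$. We have $s\le d$. If $s=d$, then $\Theta=\ell_1\cdots\ell_s$ is a nonzero element of $A^d(M)\cong\mathbb Z$. Suppose $s<d$. A nonzero product of fewer than $d$ nef divisors remains nonzero after multiplication by a big and nef divisor \cite[Lemma 5.25]{Che25}, so $\alpha\ell_1\cdots\ell_s\ne0$. By Poincar\'e duality \cite{AHK} and \eqref{eq:truncation}, the product $\ell_1\cdots\ell_s$ is nonzero on $\Tr M$. Also, $K_{\Tr M}+\alpha+\ell$ is the restriction of the effective divisor $K_M+2\alpha+\ell$, so $\ell$ is partition-connected on $\Tr M$. By induction $\deg_{\Tr M}\Theta>0$, and \eqref{eq:lower} finishes this case.

\medskip
This proves (1) and (2). Part (3) is the case $s=0$, by \eqref{eq:q}.
\end{proof}

\subsection{Consequences and examples}

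\begin{corollary}\label{cor:consequences}
Let $\ell,\ell_0,\dots,\ell_s$ be nef divisors on $M$.
\begin{enumerate}
\item For a flag $\varnothing=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_{m+1}=E$, we have $\deg(x_{F_1}\cdots x_{F_m}\tau_{d-m}(\ell))\ge0$. The inequality is strict if and only if $\ell$ induces a partition-connected divisor on each minor between consecutive flats of the flag.
\item The polynomial $q_M(\ell_0+n_1\ell_1+\dots+n_s\ell_s)$ has nonnegative integer coefficients in the basis $\prod_i\binom{n_i}{k_i}$. The coefficient indexed by $(k_1,\dots,k_s)$ is positive if and only if $\prod_i\ell_i^{k_i}\ne0$ and $\ell_0+\sum_ik_i\ell_i$ is partition-connected.
\item We have $q_M(\ell_0+\ell)\ge q_M(\ell_0)$, and $q_M(n\ell)\ge\binom nd\deg\ell^d$ for all integers $n\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By repeated use of \eqref{eq:gysin} and Lemma~\ref{lem:tau}, the degree in (1) is the product of the numbers $q$ of those minors. For (2), expand $\tau(\ell_i)^{n_i}=\sum_k\binom{n_i}{k}(\tau(\ell_i)-1)^k$, and apply Theorem~\ref{thm:main} with each $\ell_i$ repeated $k_i$ times. Part (3) follows from (2).
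\end{proof}

\begin{example}
Let $M=U_{3,2k}$ with $k\ge2$, and let $\ell=k\alpha-\sum_{i\le k<j}x_{ij}$. This nef divisor has $\ell^2=0$, and for $k>3$ it violates the sign rule obeyed by nef line bundles from the permutahedral variety \cite[Example 5.18]{Che25}. In agreement with Corollary~\ref{cor:consequences}(2),
\[
q_M(n\ell)=\binom{nk}2-k^2\binom n2=\binom k2\binom n1 .
\]
\end{example}

\begin{remark}
Neither the twist by $\alpha$ nor integrality can be removed from Theorem~\ref{thm:main}. Indeed, $\chi(K_M)=(-1)^d$, and for $d\ge2$ the polynomial $q_M(t\alpha)=\binom td$ is negative when $d-2<t<d-1$.
\end{remark}

\section{The untwisted conjecture}\label{sec:untwisted}

In this section we prove Theorem~\ref{thm:untwisted}, keeping the notation of Section~\ref{sec:effective}. We first show that $g$ may be replaced by $h$ without changing Euler characteristics.

\begin{lemma}\label{lem:replace}
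If $\ell$ is nef, then for every integer $a$,
\[
\chi\Big(a\alpha-\sum_Fg(F)x_F\Big)=\chi\Big(a\alpha-\sum_Fh(F)x_F\Big).
\]
\end{lemma}

\begin{proof}
We use induction on $r$. Go through the proper flats $F$ in order of increasing rank, and raise the coefficient of $-x_F$ from $g(F)$ to $h(F)$ in unit steps. Consider a step from $c$ to $c+1$, so that $g(F)\le c<h(F)$. By Lemma~\ref{lem:adjunction} and \eqref{eq:restrict}, it changes $\chi$ by a multiple of
\[
\chi_{M^F}\Big(c\alpha-\sum_{G\subsetneq F}h(G)x_G\Big)=\chi_{M^F}\Big(c\alpha-\sum_{G\subsetneq F}g(G)x_G\Big)=q_{M^F}\big(\ell^F+(c-g(F))\alpha\big).
\]
Here the first equality is the induction hypothesis, and the second is \eqref{eq:adjoint}. The divisor $\ell^F+(c-g(F))\alpha$ is nef. It is not partition-connected, because some partition $\Sigma$ of $F$ with at least two blocks has $g(\Sigma)=h(F)>c$. By Proposition~\ref{prop:vanishing}, the change is zero.
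\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:untwisted}]
By Serre duality, $(-1)^d\chi(-\ell)=\chi(K_M+\ell)=q_M(\ell-\alpha)$. So (1) follows from Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Part (2).}
For $0\le k\le d$, let $N_k=\Tr^{d-k}M$ and $q_k=q_{N_k}(\ell)=\deg(\alpha^{d-k}\tau(\ell))\ge0$. The divisor $K_{N_k}+2\alpha+\ell$ is the restriction of
\[
\big(K_M+\ell-(r-3)\alpha\big)+(2d-k)\alpha .
\]
Proposition~\ref{prop:recursion} and Corollary~\ref{cor:consequences}(1), applied to $N_k$, therefore give $kq_k\ge(2d-k)q_{k-1}\ge kq_{k-1}$ for $k\geq 1$. Thus $q_0\le q_1\le\dots\le q_d$, and
\[
q_M(\ell-\alpha)=\deg\frac{\tau(\ell)}{1+\alpha}=q_d-q_{d-1}+\dots+(-1)^dq_0\ge0 .
\]
The last assertion of (2) holds because $K_M+r\alpha$ is effective.

\medskip\noindent\textbf{Part (3).}
The given partition has $t\lambda<\delta$ for all $0\le t<1$, so $\{E\}$ is not $t$-optimal for such $t$. Apply Lemma~\ref{lem:optimal} along a sequence of values of $t$ increasing to $1$, and pass to a subsequence on which the partition is constant. We obtain a partition $\Pi=\{E_1,\dots,E_k\}$ into $k\ge2$ separated flats such that
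\begin{equation}\label{eq:split}
g(G)\le g(\Pi|_G)\qquad\text{for every nonempty flat }G.
\end{equation}

Put $b'(G)=\sum_jb(G\cap E_j)$ and $\ell'=D(b')$. Each function $G\mapsto b(G\cap E_j)$ satisfies \eqref{eq:nef}: for $X\subsetneq Z$, extend by zero the vector that $b$ has for $X\cap E_j\subseteq Z\cap E_j$. Hence $\ell'$ is nef.

We claim that $\ell'$ is not big. Write $b(G)=\sum_{\varnothing\ne F\subseteq G}y_F$ by M\"obius inversion, so that $\ell'=\sum_j\sum_{\varnothing\ne F\subseteq E_j}y_F\alpha_F$. Since $\sum_j\rho(E_j)<d$, every monomial in $(\ell')^d$ has, for some $j$, at least $\rk E_j$ factors $\alpha_F$ with $F\subseteq E_j$. Such a monomial has degree zero by the dragon--Hall--Rado formula \cite[Theorem 5.2.4]{BES}. This proves the claim.

By Lemmas~\ref{lem:packing} and~\ref{lem:separated}, $0\le b(G)-b'(G)\le\lambda(\Pi)$ for all flats $G$. Since $\ell$ is big, we have $b\ne b'$, and so $\lambda(\Pi)\ge1$. Hence
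\[
\ell''=\ell'+(\lambda(\Pi)-1)\alpha
\]
is nef. Let $g''$ and $h''$ be the functions attached to $\ell''$. Then $g''(E)=g(E)-1$. Moreover $g''\le g$, with equality on flats contained in a block of $\Pi$. By \eqref{eq:split}, each $h(G)$ is attained by a partition into such flats, so $h''=h$. Lemma~\ref{lem:replace}, applied to both $\ell$ and $\ell''$ with $a=g(E)-1$, now gives
\[
\chi(K_M+\ell)=\chi(K_M+\alpha+\ell'')=q_M(\ell'').
\]
Finally, $g''(E)<h(E)=h''(E)$, so $q_M(\ell'')=0$ by Proposition~\ref{prop:vanishing}.
\end{proof}

Our argument does not settle \eqref{KV} for the remaining big and nef divisors in rank at least four. Applied to $\ell-\alpha$, Theorem~\ref{thm:recursion} involves the factors $\chi(K_{M_F}+\ell_F)$, and these can be negative when $\ell_F$ is not big. By Theorem~\ref{thm:untwisted}, the conjecture is reduced to the following question.

\begin{question}
Let $\ell$ be big and nef. Suppose that $\lambda(\Pi)>\delta(\Pi)$ whenever $\delta(\Pi)>0$, and that $K_M+\ell-(r-3)\alpha$ is not effective. Is $\chi(K_M+\ell)\ge0$?
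\end{question}

\end{document}
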